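\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\def\R{\mathbb R}\def\C{\mathbb C}
\def\cL{\mathcal L}\def\cD{\mathcal D}\def\cV{\mathcal V}
\def\cT{\mathcal T}\def\cR{\mathcal R}\def\cO{\mathcal O}
\def\Om{\Omega}\def\om{\omega}\def\al{\alpha}\def\be{\beta}
\def\te{\theta}\def\si{\sigma}\def\ve{\varepsilon}\def\ga{\gamma}
\def\pa{\partial}\def\nb{\nabla}\def\ov{\overline}\def\wh{\widehat}
\def\e{\mathrm e}\def\ri{\mathrm i}\def\rd{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{\bf Uniqueness of Inverse Source Problems for Evolution Equations
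with Space-Dependent Fractional Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of a source $\mu(t)h(x)$ in a time-fractional
evolution equation from data in an arbitrary open subset of the domain. The
order of the time derivative is a measurable function of $x$ with values in
$[\al_-,\al_+]\subset(0,2)$ or, more generally, an $x$-dependent measure on this
interval. For a symmetric elliptic part we prove uniqueness whenever
$\al_+<2\al_-$, without geometric assumptions. In this class the constant $2$
is optimal: we construct a two-term equation of orders $\be$ and $2\be$ with an
invisible source. For piecewise constant orders, for a class of smooth orders
and for generic measurable orders, we prove uniqueness for every range of
orders and every convection term. The main argument continues the Laplace
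transform to an entire function of $\log p$ and compares its decay with
Harnack's inequality.

\medskip\noindent{\bf Keywords } Inverse source problem, variable order,
uniqueness, Phragm\'en--Lindel\"of principle, invisible source

\medskip\noindent{\bf AMS Subject Classifications } 35R11, 35R30, 35B60
\end{abstract}

\section{Introduction}

In a bounded $C^2$ domain $\Om\subset\R^d$, $d\ge2$, we consider the operator
\[
\cL f:=-\dv(a\nb f)+b\cdot\nb f+cf
\]
with real coefficients. The matrix $a\in C^1(\ov\Om)$ is symmetric, $b$ and $c$
are bounded, and $a\ge\kappa I$, $c\ge\kappa$ for some $\kappa>0$. We write
$\cR f=0$ for either of the boundary conditions $f=0$ and $a\nb f\cdot\nu=0$,
where $\nu$ is the outer unit normal.

Fix $0<\al_-\le\al_+<2$. Let $(\varrho_x)_{x\in\Om}$ be a measurable family of
nonnegative Borel measures on $[\al_-,\al_+]$ whose total masses lie between
two positive constants $\underline\rho$ and $\ov\rho$. With $\pa_t^\be$ the
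Caputo derivative and $\R_+:=(0,\infty)$, our equation is
\begin{equation}\label{eq1}
\begin{cases}
\displaystyle\int\pa_t^\be u(t,x)\,\varrho_x(\rd\be)+\cL u(t,x)=\mu(t)h(x)
&\mbox{in }\R_+\times\Om,\\[1mm]
\cR u=0&\mbox{on }\R_+\times\pa\Om,
\end{cases}
\end{equation}
with zero initial data. We always take $h\in L^2(\Om)$ and a compactly supported
$\mu\in L^1(\R_+)$. The main example is the equation of \emph{variable order},
\begin{equation}\label{vo}
\varrho_x=\rho(x)\delta_{\al(x)},\qquad\mbox{that is,}\qquad
\rho(x)\pa_t^{\al(x)}u+\cL u=\mu h,
\end{equation}
which models anomalous diffusion in a heterogeneous medium. Another example is
the \emph{multi-term} equation,
\begin{equation}\label{mt}
\varrho_x=\sum_{j=1}^N\rho_j(x)\delta_{\al_j},\qquad
\al_1<\dots<\al_N,\quad\rho_j\ge0.
\end{equation}

\begin{prob}\label{ISP}
Let $\om\subset\Om$ be open and nonempty, and let $0\le T_1<T$. Do the values
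of $u$ in $(T_1,T)\times\om$ determine $h$ when $\mu$ is known? Do they determine
both factors when $\mu$ is known only for small times?
\end{prob}

For a constant order this problem is well understood. Data starting at $t=0$
are treated in \cite{JLLY,KSXY,JLPY,CL}. Kian, Liu and Yamamoto \cite{KLY}
allowed $T_1>0$ by using the memory effect found in \cite{KJ}. Further results
with late interior or boundary data appear in \cite{JK,Y,YLL,J,CJKL}. The
source of a multi-term equation is recovered in \cite{KS}, and orders depending
on time are considered in \cite{LSZ1}.

Much less is known when the order depends on $x$. The forward problem for
\eqref{vo} is solved in \cite{KSY,Ki} under the condition
$\al_+<\min\{2\al_-,1\}$, and there are results on the recovery of the order
\cite{KSY,HJK} and of a potential \cite{LSZ2}. The only result on Problem
\ref{ISP} known to us is \cite[Theorem 2.3]{KLY}. It assumes that $b=0$, that
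$\al_+<\min\{2\al_-,1\}$, and that $\al$ is constant on each of finitely many
Lipschitz subdomains. Moreover, $h$ has to vanish in $\om$ and in a connected
neighborhood of all the interfaces, and $\om$ has to meet this neighborhood.
These assumptions split the problem into problems of constant order, in which
$p^\al$ serves as a spectral parameter. No such reduction is available for an
order that varies continuously.

We give an argument which uses neither a reduction to constant order nor any
regularity of $\al$. It applies to all measurable orders with $\al_+<2\al_-$,
and we show that this is the exact range of uniqueness for the class
\eqref{eq1} with $b=0$. For piecewise constant orders we remove the assumptions
on the interfaces, on $b$ and on $\al_+/\al_-$.

Section \ref{s2} contains the statements. In Section \ref{s3} we pass to a
family of elliptic problems. The three theorems are proved in Sections
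\ref{s4}--\ref{s6}, and three elliptic lemmas are proved in Section \ref{s7}.

\section{Preliminaries and Main Results}\label{s2}

The norm and the inner product of the complex space $L^2(\Om)$ are written
$\|\cdot\|$ and $(f,g)=\int_\Om f\ov g$. We set
$\cD:=\{f\in H^2(\Om)\mid\cR f=0\}$. The form domain $\cV$ is $H_0^1(\Om)$ in
the Dirichlet case and $H^1(\Om)$ otherwise. For $z=\si+\ri y\in\C$ we put
\[
K(z,x):=\int\e^{\be z}\varrho_x(\rd\be),\qquad
P(z):=\cL+K(z,\cdot):\cD\longrightarrow L^2(\Om).
\]
Thus $P$ is an entire family of Fredholm operators of index zero. As in
\cite{KSY,KLY}, solutions are defined through the Laplace transform in time,
which we denote by a hat.

\begin{defi}
A weak solution of \eqref{eq1} is a function $u$ such that, for all large
$p>0$, we have $\e^{-pt}u\in L^1(\R_+;L^2(\Om))$, $\wh u(p)\in\cD$ and
$P(\log p)\wh u(p)=\wh\mu(p)h$.
\end{defi}

There is exactly one weak solution, whatever the ratio $\al_+/\al_-$ (see
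Section \ref{s3}). If the observation starts at $T_1=0$, we assume nothing
about the source. If $T_1>0$, we assume that the source is inactive where and
when we observe, and that the medium has memory there:
\begin{equation}\label{W}
\mu h=0\mbox{ in }(T_1,T)\times\om,\qquad
\varrho_x(\{\be\ne1\})>0\mbox{ for a.e. }x\in\om.
\end{equation}
The first condition holds if $h=0$ in $\om$, as in \cite{KLY}, and also if
$\mu=0$ in $(T_1,T)$, as in \cite{JK,Y}.

\begin{defi}
We say that the \emph{uniqueness principle} holds for \eqref{eq1} if
\begin{equation}\label{UP}
u=0\mbox{ in }(T_1,T)\times\om\quad\Longrightarrow\quad
\mu h=0\mbox{ in }(0,T)\times\Om
\end{equation}
for all nonempty open $\om\subset\Om$, all $0\le T_1<T$ and all $\mu,h$, subject
to \eqref{W} when $T_1>0$.
\end{defi}

Neither condition in \eqref{W} can be omitted. Let $\Om$ be a ball,
$\cL=-\Delta+1$, $\rho=1$, and let $\al$ be constant. If $h$ is an eigenfunction
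with eigenvalue $\lambda$ and $\mu=(\pa_t^\al+\lambda)g$ in $(0,T)$ with
$g\in C_0^\infty(0,T_1)$, then $u=gh$ vanishes for $T_1<t<T$. Next let $\al=1$.
The eigenvalues $\lambda_n$ of the radial eigenfunctions satisfy
$\sum\lambda_n^{-1}<\infty$. By the M\"untz theorem \cite[Chapter 4]{BE}, some
nonzero $\mu\in L^2(0,T_1)$ is orthogonal to all $\e^{\lambda_nt}$. Then $u=0$
for $t\ge T_1$ whenever $h$ is radial, including radial $h$ that vanish in
$\om$. This answers in the negative the question about $\al=1$ at the end of
\cite[Section 2]{KLY}; compare \cite{CLY}.

We distinguish two cases according to the range of the orders.

\medskip\noindent{\bf Case 1 } $\al_+<2\al_-$.

\begin{thm}\label{t1}
The uniqueness principle holds for every family $(\varrho_x)$ if
\begin{enumerate}
\item[\rm(1)] $b=0$ and $\al_+<2\al_-$, or
\item[\rm(2)] $b$ is arbitrary and $\al_+\le\frac53\al_-$.
\end{enumerate}
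In particular, it then holds for \eqref{vo} with any measurable
$\al:\Om\to[\al_-,\al_+]$.
\end{thm}

The uniqueness principle answers both questions of Problem \ref{ISP}, by the
argument of \cite[Corollary 2.2]{KLY}.

\begin{coro}\label{c1}
Suppose that the uniqueness principle holds, and let $u_i$ be the solution with
source $\mu_ih_i$ $(i=1,2)$. Let $0\le T_1<T_0\le T$, $h_1\ne0$ and
$\mu_1=\mu_2\not\equiv0$ in $(0,T_0)$. If $T_1>0$, assume also $h_1=h_2$ in $\om$
and the second condition in \eqref{W}. Then $u_1=u_2$ in $(T_1,T)\times\om$
implies $h_1=h_2$ in $\Om$ and $\mu_1=\mu_2$ in $(0,T)$.
\end{coro}

\noindent{\bf Case 2 } $\al_+\ge2\al_-$. Theorem \ref{t1}(1) fails for every such
interval, even with data for all times outside a small ball.

\begin{thm}\label{t2}
Let $\be\in(0,1)$, $\cL=-\Delta+1$, and let $\cO$ be a ball with
$\ov\cO\subset\Om$. There are nonnegative $\rho_1,\rho_2\in L^\infty(\Om)$ with
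$\inf(\rho_1+\rho_2)>0$, and a real nonzero $h\in L^2(\Om)$ supported in $\cO$,
such that for every $\mu$ the weak solution of
\[
\rho_1\pa_t^\be u+\rho_2\pa_t^{2\be}u+\cL u=\mu h
\]
vanishes in $\R_+\times(\Om\setminus\cO)$.
\end{thm}

Hence some structure is needed in Case 2. We give three sufficient conditions.

\begin{thm}\label{t3}
Let $0<\al_-\le\al_+<2$ and $b$ be arbitrary. The uniqueness principle holds in
each of the following situations.
\begin{enumerate}
\item[\rm(1)] The equation has the form \eqref{mt} and its leading order is
piecewise constant. That is, $\ov\Om$ is the union of the closures of finitely
many disjoint Lipschitz subdomains $\Om_\ell$, and for each $\ell$ there is an
index $n(\ell)$ such that $\inf_{\Om_\ell}\rho_{n(\ell)}>0$ and $\rho_j=0$ in
$\Om_\ell$ for $j>n(\ell)$.
\item[\rm(2)] The equation has the form \eqref{mt}, and $\al_1,\dots,\al_N$ are
linearly independent over $\mathbb Q$.
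\item[\rm(3)] The equation has the form \eqref{vo}, $\al\in C^1(\ov\Om)$,
$\nb\al\ne0$ on $\ov\Om$, and the subsets $\{\al<s\}$ and $\{\al>s\}$ of $\Om$
are connected for every $s$.
\end{enumerate}
\end{thm}

\begin{coro}\label{c2}
Fix $\cL$, $\rho$ and $0<\al_-<\al_+<2$. The orders $\al$ for which \eqref{vo}
satisfies the uniqueness principle contain a dense $G_\delta$ subset of
$L^\infty(\Om;[\al_-,\al_+])$.
\end{coro}

Part (1) covers \eqref{vo} with any order that is constant on each $\Om_\ell$.
For bounded $c$ it therefore contains Theorems 2.2 and 2.3 of \cite{KLY}. That
paper admits $c\in L^q(\Om)$ with $q>d/2$; we take $c$ bounded in order to use
an $L^2$ Carleman estimate. Part (3) covers, for instance, all nonconstant
affine orders on a convex domain.

Two questions remain open. The equation in Theorem \ref{t2} has two orders at
the same point, and we do not know whether a counterexample of the form
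\eqref{vo} exists. We also do not know whether $\frac53$ is optimal for general
convection terms.

\section{Reduction to Elliptic Problems and Proof of Corollary \ref{c1}}\label{s3}

We call $y\in\R$ \emph{regular} if there is $C>0$ such that
\[
\|f\|\le C\e^{-\al_-\si}\|P(\si+\ri y)f\|,\qquad f\in\cD,\ \si\ge C.
\]
By complex conjugation, $y$ is regular if and only if $-y$ is.

\begin{lem}\label{l-half}
Suppose that $\cos\te\ge\delta>0$ and $\cos(\be y-\te)\ge\delta$ for all
$\be\in[\al_-,\al_+]$. Then $y$ is regular. More precisely,
\[
\e^{\al_-\si}\|f\|+\e^{\al_-\si/2}\|\nb f\|\le C\|P(\si+\ri y)f\|,
\qquad f\in\cD,\ \si\ge C,
\]
where $C$ depends on $y$ and $\te$ only through $\delta$.
\end{lem}

\begin{proof}
For $\si\ge0$ we have
\[
\re\,\e^{-\ri\te}(P(z)f,f)\ge\delta\kappa\|\nb f\|^2
+\delta\underline\rho\,\e^{\al_-\si}\|f\|^2-\|b\|_\infty\|\nb f\|\|f\|,
\]
and the last term is absorbed for large $\si$.
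\end{proof}

The choice $\te=\al_+y/2$ shows that
\begin{equation}\label{first}
\mbox{every $y$ with }|y|<\pi/\al_+\mbox{ is regular},
\end{equation}
with locally uniform constants. Since $\pi/\al_+>\pi/2$, there is
$y_*\in(\pi/2,\pi)$ such that $P(\log p)^{-1}:L^2(\Om)\to H^1(\Om)$ is
holomorphic and $O(|p|^{-\al_-/2})$ in $\{|p|\ge C,\ |\arg p|\le y_*\}$.
Inversion along the boundary of this region, as in \cite{KSY}, shows that it is
the Laplace transform of a family $S(t)$ which is analytic in $t>0$ and has norm
at most $Ct^{\al_-/2-1}\e^{Ct}$. The unique weak solution is therefore
\begin{equation}\label{duh}
u(t)=\int_0^t\mu(t-s)S(s)h\,\rd s,\qquad
u\in L^1_{\rm loc}([0,\infty);H^1(\Om)).
\end{equation}

\begin{prop}\label{p-red}
The uniqueness principle follows from the property
\begin{equation}\label{E}
\begin{gathered}
\mbox{if $\om\subset\Om$ is open and nonempty, and $P(\si)^{-1}h=0$ in $\om$}\\
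\mbox{for all large real $\si$, then $h=0$.}
\end{gathered}\tag{E}
\end{equation}
\end{prop}

\begin{proof}
Let $u=0$ in $(T_1,T)\times\om$ and $\mu\not\equiv0$ in $(0,T)$.

\medskip\noindent{\bf Step 1 } We show that $u=0$ in $(0,T)\times\om$, which is
a version of the memory effect of \cite{KJ}. We may assume $T_1>0$. Put
$k_x(t):=\int t^{1-\be}\Gamma(2-\be)^{-1}\varrho_x(\rd\be)$, so that
$\wh{k_x}(p)=p^{-2}K(\log p,x)$. Uniqueness of the Laplace transform gives
$\pa_t^2(k_x*u)+\cL u=\mu h$ in the sense of distributions. In
$(T_1,T)\times\om$ both $\cL u$ and $\mu h$ vanish. Hence, for a.e.\ $x\in\om$,
\[
\int_0^{T_1}k_x''(t-s)u(s,x)\,\rd s=0,\qquad T_1<t<T.
\]
The reflection formula for the Gamma function yields
\[
k_x''(t)=-\frac1\pi\int_0^\infty\e^{-rt}J_x(r)\,\rd r,\qquad
J_x(r):=\int r^\be\sin(\pi\be)\,\varrho_x(\rd\be).
\]
Thus the Laplace transform of $J_x(r)\int_0^{T_1}\e^{rs}u(s,x)\,\rd s$ vanishes
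on $(T_1,T)$, and so this product is zero. By \eqref{W}, the signed measure
$\sin(\pi\be)\varrho_x(\rd\be)$ is nonzero, so the zeros of $J_x$ are isolated.
Therefore the second factor vanishes identically, and $u(\cdot,x)=0$ in
$(0,T_1)$.

\medskip\noindent{\bf Step 2 } We conclude as in \cite{KLY}. For
$f\in L^2(\om)$, the convolution of $\mu$ with $(S(\cdot)h,f)$ vanishes in
$(0,T)$. By Titchmarsh's theorem \cite[Theorem VII]{Ti}, the two factors vanish
on initial intervals whose lengths add up to at least $T$. Hence $(S(t)h,f)=0$
for small $t>0$, and then for all $t>0$ by analyticity. Taking Laplace
transforms and using \eqref{E}, we obtain $h=0$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{c1}$]
By \eqref{duh}, for $t<T_0$ the function $u_1-u_2$ is the solution with source
$\mu_1(h_1-h_2)$. Applying \eqref{UP} on $(T_1,T_0)$ gives $h_1=h_2$. Then
$u_1=u_2$ for $t<T_0$, and hence in $(0,T)\times\om$. Now we apply \eqref{UP} on
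$(0,T)$ to the source $(\mu_1-\mu_2)h_1$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

We need two elliptic facts, which are proved in Section \ref{s7}. The first is
quantitative unique continuation with the familiar exponent $2/3$
(cf.\ \cite{M}).

\begin{lem}\label{l-uc}
For each nonempty open $\om\subset\Om$ there is $C>0$ such that
\[
\|f\|_{H^2(\Om)}\le\exp\big(C(1+\|V\|_\infty^{2/3})\big)\|(\cL+V)f\|
\]
for all complex $V\in L^\infty(\Om)$ and all $f\in\cD$ vanishing in $\om$.
\end{lem}

\begin{lem}\label{l-w}
There are $\te_0\in[0,\pi/2)$, $C>0$ and a function $\psi$ with
$C^{-1}\le\psi\le C$ such that multiplication by $\psi$ is bounded on $\cV$ and
\[
\re(\cL f,\psi f)\ge C^{-1}\|f\|_{H^1(\Om)}^2,\qquad
|\arg(\cL f,\psi f)|\le\te_0,\qquad0\ne f\in\cV,
\]
where $(\cL f,\psi f)$ is understood in the sense of forms. In particular,
$\cL$ is invertible. If $b=0$, one can take $\psi=1$ and $\te_0=0$.
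\end{lem}

Let $h$ and $\om$ satisfy the hypothesis in \eqref{E}. By the analytic Fredholm
theorem, $U(z):=P(z)^{-1}h$ is meromorphic on $\C$ with values in $\cD$. It
vanishes in $\om$ by the identity theorem. Since
$\|K(z)\|_\infty\le\ov\rho\max\{1,\e^{\al_+\si}\}$, Lemma \ref{l-uc} shows that
all singularities are removable. So $U$ is entire, and
\begin{equation}\label{U}
P(z)U(z)=h,\qquad U(z)=0\mbox{ in }\om,\qquad
\|U(z)\|\le\exp\big(C(1+\e^{2\al_+\si/3})\big).
\end{equation}
Moreover $\cL U(z)=h-K(z)U(z)$, so that
\begin{equation}\label{U0}
U(z)\to U_0:=\cL^{-1}h\quad\mbox{as }\si\to-\infty,\mbox{ uniformly in }y.
\end{equation}

The next proposition is the core of the paper. The combination of a growth
bound, rays of decay and the range of a quadratic form comes from the theory
of completeness of root vectors; see \cite{A} and \cite[Chapter V]{GK}. Here it
is used on the Riemann surface of $\log p$, beyond the region in which $P$ is
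known to be invertible.

\begin{prop}\label{p-main}
Property \eqref{E} holds if there is $Y>\pi/\al_-$ with the following
properties.
\begin{enumerate}
\item[\rm(i)] There are regular numbers $0=y_0<y_1<\dots<y_n=Y$ with
$y_j-y_{j-1}<3\pi/(2\al_+)$.
\item[\rm(ii)] There is $\te$ with $|\te|<\pi/2-\te_0$ such that
$\re\,\e^{-\ri\te}K(\si+\ri Y,x)\ge0$ for all $\si\in\R$ and a.e.\ $x\in\Om$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $h\ne0$ satisfies the hypothesis in \eqref{E}. Consider the entire
function $m(z):=(U(z),\psi h)$ on the strip $\Pi:=\{|y|<Y\}$.

\medskip\noindent{\bf Step 1 } We bound $m$ from above. The function
$\e^{\al_-z}m(z)$ is bounded on every left half-plane by \eqref{U}, and on the
lines $y=\pm y_j$ by (i). Two consecutive lines enclose a strip of width $l$
with $2\al_+/3<\pi/l$. By \eqref{U}, the Phragm\'en--Lindel\"of principle applies
in each of these strips. Therefore
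\begin{equation}\label{upper}
|m(z)|\le C\e^{-\al_-\si},\qquad z\in\ov\Pi.
\end{equation}

\noindent{\bf Step 2 } We show that $m(\Pi)$ does not meet $(-\infty,0]$. By
\eqref{U0} and \eqref{upper}, $m$ extends continuously to the compact set
$\ov\Pi\cup\{\pm\infty\}$, with
\[
m(+\infty)=0,\qquad\re m(-\infty)=\re(\cL U_0,\psi U_0)>0.
\]
In particular, $m$ is not constant. Substituting $h=P(z)U(z)$, we find
\[
\ov{m(z)}=(\cL U(z),\psi U(z))+\int_\Om K(z,x)\psi|U(z)|^2\,\rd x.
\]
By (ii) and Lemma \ref{l-w}, $\re\,\e^{\mp\ri\te}\ov m\ge0$ on $y=\pm Y$. As
$\cos\te>0$, the function $m$ has no negative values on these two lines. If $m$
had a negative value in $\Pi$, then by compactness it would have a least real
value, attained in $\Pi$. This contradicts the open mapping theorem. By the
same theorem, $m$ has no zero in $\Pi$ either.

\medskip\noindent{\bf Step 3 } By Step 2, $\re\sqrt m$ is a positive harmonic
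function on $\Pi$. The map $z\mapsto\e^{\pi z/(2Y)}$ sends $\Pi$ onto the right
half-plane, where Harnack's inequality gives
\[
\re\sqrt{m(\si)}\ge\e^{-\pi\si/(2Y)}\re\sqrt{m(0)},\qquad\si\ge0.
\]
So $|m(\si)|\ge C^{-1}\e^{-\pi\si/Y}$ for $\si\ge0$. This contradicts
\eqref{upper}, because $\pi/Y<\al_-$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t1}$]
Put $r:=\al_+/\al_-$. We have $\te_0=0$ in case (1) and $\te_0<\pi/2$ in case
(2). In both cases $(r-1)(\pi+\te_0)<\pi$. Fix $0<\ve_0<\pi/2-\te_0$ with
$\ve_0+(r-1)(\pi+\te_0+2\ve_0)<\pi$, and set
\[
Y:=(\pi+\te_0+2\ve_0)/\al_-.
\]
For $y\in(\pi/\al_-,Y]$ write $\al_-y=\pi+\tau+2\ve$ with $0\le\tau\le\te_0$ and
$0<\ve\le\ve_0$. Then $\te:=-\pi/2+\tau+\ve$ lies in $(-\pi/2,0)$, and
\[
\frac{3\pi}2+\ve\le\be y-\te\le\frac{3\pi}2+\ve+(r-1)\al_-y<\frac{5\pi}2,
\qquad\be\in[\al_-,\al_+].
\]
By Lemma \ref{l-half}, $y$ is regular. The case $y=Y$ also gives (ii). In view
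of \eqref{first}, all irregular numbers in $[0,Y]$ lie in
$[\pi/\al_+,\pi/\al_-]$. This interval has length $(r-1)\pi/\al_+<\pi/\al_+$, so
(i) holds. Propositions \ref{p-main} and \ref{p-red} now give the theorem.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

The example is radial and comes from the following one-dimensional statement.

\begin{prop}\label{p-1d}
There are $l>0$, nonnegative $q_1,q_2\in L^\infty(0,l)$ with $\inf(q_1+q_2)>0$,
and a real nonzero $g\in L^2(0,l)$ such that, for every $k>0$, the equation
\begin{equation}\label{ode}
-W_{\xi\xi}+(kq_1+k^2q_2)W=g
\end{equation}
has a solution $W\in H_0^2(0,l)$.
\end{prop}

Equation \eqref{ode} is the Laplace transform of a damped wave equation. We use
a self-similar sequence of strong dampers accumulating at $\xi=0$, whose echoes
cancel the waves that the source sends towards $0$. The waves going the other
way enter a layer which absorbs them without reflection. The operator in that
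layer is one of those studied by Treves \cite{Tr}.

\begin{proof}
{\bf Step 1 } We rewrite the wave equation as an evolution in the travel time
$s$. Let $\ga,\eta\in L^\infty(1,6)$ be real, and let $w_0\in X:=L^2(-1,1)$ be
extended by zero. Consider
\begin{equation}\label{tr}
(\pa_s+\pa_t)w=F:=-\ga(s)\sgn(t)\,w_{\rm e}-\eta(s)\,w_{\rm o},\qquad
w(1,\cdot)=w_0,
\end{equation}
where $w_{\rm e}$ and $w_{\rm o}$ are the even and odd parts of $w$ in $t\in\R$.
Iteration in the formula
\[
w(s,t)=w_0(t-s+1)+\int_1^sF(s',t-s+s')\,\rd s'
\]
gives a unique solution $w\in C([1,6];L^2(\R))$, supported in $\{|t|\le s\}$.
At $t=0$ the same formula defines a trace $H(s):=w(s,0)$ in $L^2(1,6)$. For
$k\in\C$ put
\[
A(s):=\int_\R\e^{-k|t|}w(s,t)\,\rd t,\qquad
B(s):=\int_\R\sgn(t)\e^{-k|t|}w(s,t)\,\rd t.
\]
Integration by parts, justified by approximating $w_0$ and $F$ by smooth
functions, gives
\begin{equation}\label{AB}
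A'=-kB,\qquad B'=2H-(k+\ga)A-\eta B.
\end{equation}
Hence, for $k>0$, the function $W:=A/(2k)$ satisfies
\begin{equation}\label{Ws}
W'=-B/2,\qquad-W''-\eta W'+(k\ga+k^2)W=H.
\end{equation}
Note that $H$ does not depend on $k$. Finally, $(\cT w_0)(t):=w(6,6t)$ defines
a bounded operator on $X$, which depends continuously in norm on
$\ga\in L^\infty(1,6)$.

\medskip\noindent{\bf Step 2 } We arrange that $\cT$ has an eigenvalue of
modulus greater than $1$. Take
\[
\eta:=(\log6)\mathbf1_{(1,3/2)},\qquad Z(s):=\exp\int_1^s\eta,
\]
so that $Z=\sqrt6$ on $[3/2,6]$. For the moment take $\ga:=G\mathbf1_{(1,3/2)}$
with a constant $G>0$. Then $w(6,t)=w(3/2,t-9/2)$ is supported in $[3,6]$, so
that $\cT X\subset X_0:=L^2(1/2,1)$.

Let $w_0\in X_0$. For $1\le s\le3/2$ all iterates are supported in
$\{|t|\ge3/2-s\}$, and thus $H=0$ on $(1,3/2)$. On this interval
$R_\pm:=(A\pm B)/2$ solve the system
\[
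R_\pm'=\mp\big(kR_\pm+\lambda_+R_++\lambda_-R_-\big),\qquad R_-(1)=0,\qquad
\lambda_\pm:=(G\pm\log6)/2.
\]
For $k=\ri\zeta$ with $\zeta\in\R$, the function $R_\pm$ is the Fourier
transform of $w(s,\pm t)\mathbf1_{t>0}$. Diagonalizing the system for large
$|\zeta|$, we get
\[
R_+(3/2)=\big(\e^{-(\ri\zeta+\lambda_+)/2}+r_+(\zeta)\big)R_+(1),\qquad
R_-(3/2)=r_-(\zeta)R_+(1),
\]
where $r_\pm$ are continuous and $O(|\zeta|^{-1})$. A bounded Fourier multiplier
which vanishes at infinity is compact from $X_0$ to $L^2(\R)$. So
$w(3/2,\cdot)$ equals $\e^{-\lambda_+/2}w_0(\cdot-1/2)$ up to a compact operator
applied to $w_0$. Consequently $\cT|_{X_0}$ is the sum of a compact operator and
an operator of norm at most $6^{-1/2}$. Since $\cT^{n+1}=(\cT|_{X_0})^n\cT$, the
essential spectral radius of $\cT$ on $X$ is less than $1$.

To bound the spectral radius from below, we use the moments
\[
M_j(s):=\int t^jw\,\rd t,\qquad N_j(s):=\int\sgn(t)\,t^jw\,\rd t\qquad(j=0,1).
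\]
We have $A=M_0-kN_1+O(k^2)$ and $B=N_0-kM_1+O(k^2)$. On $(1,3/2)$, \eqref{AB}
gives
\[
M_0'=0,\qquad N_0'=-GM_0-\eta N_0,\qquad N_1'=N_0,\qquad
M_1'=M_0-GN_1-\eta M_1,
\]
with $N_j(1)=M_j(1)$. Suppose that $\int w_0=0$. Then $M_0=N_0=0$ and
$N_1=M_1(1)$, so that $(ZM_1)'=-GZM_1(1)$. A translation does not change the
first moment of a function with integral zero. Therefore $\int\cT w_0=0$ and
\[
\int t\,\cT w_0\,\rd t=\Lambda_0\int t\,w_0\,\rd t,\qquad
\Lambda_0:=6^{-5/2}\Big(1-G\int_1^{3/2}Z\,\rd s\Big).
\]
Iterating this identity shows that the spectral radius of $\cT$ is at least
$|\Lambda_0|$. Fix $G$ with $|\Lambda_0|>1$. Then $\cT$ has an isolated
eigenvalue of finite algebraic multiplicity outside the closed unit disk.

This property is stable under perturbations of small norm
\cite[Chapter IV, \S3]{Ka}. So we may replace $\ga$ by
$G\mathbf1_{(1,3/2)}+\ve$ with a small $\ve>0$. For this $\ga$ we fix
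$w_0\in X\setminus\{0\}$ and $\Lambda\in\C$ with $\cT w_0=\Lambda w_0$ and
$|\Lambda|>1$.

\medskip\noindent{\bf Step 3 } We extend all functions to $0<s<1$ by the rules
\[
\ga(s)=6\ga(6s),\quad\eta(s)=6\eta(6s),\quad Z(s)=6^{-1/2}Z(6s),\quad
w(s,t)=\Lambda^{-1}w(6s,6t).
\]
Both $Z$ and $w$ are continuous at the points $s=6^{-n}$, because $Z(6)=\sqrt6$
and $\cT w_0=\Lambda w_0$. On $(6,12)$ we put $\ga=\eta=0$ and $Z=\sqrt6$, and we
continue $w$ by transport. Then $Z'=\eta Z$, and the differential equations in
\eqref{tr}--\eqref{Ws} hold on $(0,12)$. On $(0,6)$ the functions $Z^2/s$ and
$s\ga$ lie between positive constants. Since $|\Lambda|>1$, we have
$H\in L^2(0,12)$ and $\|w(s,\cdot)\|_{L^1(\R)}\le Cs$. In particular, $W$ and
$W'$ tend to zero as $s\to0$. Finally, $w(12,\cdot)$ is supported in
$\{t\ge0\}$. Thus $A(12)=B(12)$, which means $W'(12)=-kW(12)$.

The variable $\xi:=\int_0^sZ^{-1}$ runs over a bounded interval $(0,\xi_1)$, and
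$\pa_\xi=Z\pa_s$. In this variable \eqref{Ws} becomes \eqref{ode} with
\[
q_1:=\ga Z^2,\qquad q_2:=Z^2,\qquad g:=Z^2H.
\]
Both coefficients are bounded. The first has a positive lower bound where
$s<6$, and the second equals $6$ where $s>6$. Also
$\int|g|^2\rd\xi=\int Z^3|H|^2\rd s<\infty$. Hence $W\in H^2(0,\xi_1)$, and
\[
W(0)=W_\xi(0)=0,\qquad W_\xi(\xi_1)=-\sqrt6\,kW(\xi_1).
\]
If $g$ were zero, then $W$ would be zero by uniqueness for the initial value
problem. This would give $A=B=0$ for all $k>0$, and so $w_0=0$. Thus $g\ne0$.

\medskip\noindent{\bf Step 4 } We add the absorbing layer. Put
$\xi_2:=\xi_1+\sqrt6$, and on $(\xi_1,\xi_2)$ set
\[
q_1:=1,\quad q_2:=(\xi-\xi_2)^2,\quad g:=0,\quad
W(\xi):=W(\xi_1)\exp\Big(\frac k2\big((\xi-\xi_2)^2-6\big)\Big).
\]
Then \eqref{ode} holds there, $W$ and $W_\xi$ are continuous at $\xi_1$, and
$W_\xi(\xi_2)=0$. Even reflection about $\xi_2$ gives a solution in $H_0^2(0,l)$
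with $l=2\xi_2$. The coefficients are real, so we may pass to the real or the
imaginary part of $(W,g)$, choosing one for which $g$ remains nonzero.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t2}$]
Let $r$ be the distance to the center of $\cO$, and choose a closed shell
$\{r_0\le r\le r_1\}\subset\cO$ with $0<r_0<r_1$. Let $\varphi(r)>0$ be a radial
solution of $(-\Delta+1)\varphi=0$. Define $\xi(r)$ by $\xi(r_0)=0$ and
$\xi'=\lambda r^{1-d}\varphi^{-2}$, with $\lambda>0$ such that $\xi(r_1)=l$. Then
\[
(-\Delta+1)\big(\varphi\,W(\xi)\big)=-\varphi\,(\xi')^2\,W_{\xi\xi}(\xi).
\]
In the shell put $\rho_j:=(\xi')^2q_j(\xi)$, $h:=\varphi(\xi')^2g(\xi)$ and
$U_k:=\varphi W(\xi)$. Elsewhere put $\rho_j:=1$ and $h=U_k:=0$. Then
$U_k\in\cD$ and $(\cL+k\rho_1+k^2\rho_2)U_k=h$ for all $k>0$. So
$\wh u(p)=\wh\mu(p)U_{p^\be}$ vanishes outside $\cO$ for all large $p$, and the
same is true of $u$.
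\end{proof}

\section{Proof of Theorem \ref{t3} and Corollary \ref{c2}}\label{s6}

By Proposition \ref{p-red}, it suffices to prove \eqref{E}. In part (1) we use
the following Hardy inequality, which is proved in Section \ref{s7}.

\begin{lem}\label{l-hardy}
Let $G\subset\Om$ be a Lipschitz domain. For $f\in H^1(\Om)$ and $0<\eta\le1$,
\[
\int_\Om\frac{|f|^2\,\rd x}{(\dist(x,G)+\eta)^2}\le
C\big(\|f\|_{H^1(\Om)}^2+\eta^{-2}\|f\|_{L^2(G)}^2\big).
\]
\end{lem}

\begin{proof}[Proof of Theorem $\ref{t3}(1)$]
We claim that $y$ is regular whenever $\e^{\ri\al_jy}\ne-1$ for all $j$. The idea
is to let the angle $\te$ of Lemma \ref{l-half} vary slowly with $x$.

Write $\e^{\ri\al_jy}=\e^{2\ri\te_j}$ with $|\te_j|<\pi/2$, and put
$\delta:=\min_j\cos\te_j$. Fix $\ve>0$ smaller than all the gaps
$\al_{j+1}-\al_j$. Choose a Lipschitz function
$\Theta:\R\to[\min_j\te_j,\max_j\te_j]$ equal to $\te_j$ on $[\al_j,\al_j+\ve]$.
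Let $\al(x):=\al_{n(\ell)}$ for $x\in\Om_\ell$. For $\si\ge1$ define
\[
D(x):=\min_\ell\big(\dist(x,\Om_\ell)+\e^{-\si\al_{n(\ell)}/2}\big),\qquad
\vartheta(x):=\Theta\big(\si^{-1}\log D(x)^{-2}\big).
\]
Then $\cos\vartheta\ge\delta$, $|\nb\vartheta|\le C(\si D)^{-1}$ and
$D^{-2}\ge\e^{\si\al}$.

At a point where $\al(x)=\al_j$, either $\vartheta=\te_j$ or
$\e^{\si\al}\le\e^{-\ve\si}D^{-2}$. The terms of $K$ of order lower than $\al(x)$
are bounded by $C\e^{-\ve\si}D^{-2}$ in both cases. Hence, with $c_0>0$
independent of $\si$,
\[
\re\,\e^{-\ri\vartheta}K(\si+\ri y,\cdot)\ge c_0\e^{\si\al}-C\e^{-\ve\si}D^{-2}.
\]
For $f\in\cD$ put $Q:=\|\nb f\|^2+\|\e^{\si\al/2}f\|^2$. Lemma \ref{l-hardy},
applied to each $\Om_\ell$, gives $\|f/D\|^2\le CQ$. Since
$\e^{\ri\vartheta}f\in\cV$, integration by parts yields
\[
\re\big(P(\si+\ri y)f,\e^{\ri\vartheta}f\big)\ge
\min\{\delta\kappa,c_0\}\,Q-C\big(\si^{-1}+\e^{-\ve\si}+\e^{-\al_-\si/2}\big)Q.
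\]
The three error terms come from $\nb\vartheta$, from $K$ and from $b$,
respectively. For large $\si$ we obtain
$\e^{\al_-\si}\|f\|^2\le Q\le C\|P(\si+\ri y)f\|\|f\|$, which proves the claim.

By Dirichlet's theorem on simultaneous approximation, there is $Y>\pi/\al_-$
with $\cos(\al_jY)>0$ for all $j$. This $Y$ is regular, and it satisfies
condition (ii) of Proposition \ref{p-main} with $\te=0$. Condition (i) holds
because only finitely many numbers in $[0,Y]$ are irregular.
\end{proof}

In the remaining two parts, $h$ satisfies the hypothesis in \eqref{E}, and $U$,
$U_0$ are as in \eqref{U}--\eqref{U0}.

\begin{proof}[Proof of Theorem $\ref{t3}(2)$]
The function $\Phi(\lambda):=\big((\cL+\sum_j\lambda_j\rho_j)^{-1}h\big)|_\om$ is
holomorphic near $0\in\C^N$. For fixed $\si\ll0$ it vanishes on the curve
$y\mapsto(\e^{\al_j(\si+\ri y)})_j$. By Kronecker's theorem this curve is dense
in the torus $\{|\lambda_j|=\e^{\al_j\si}\}$. Cauchy's formula then gives $\Phi=0$
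near $0$. In particular, $(\cL+\e^z\sum_j\rho_j)^{-1}h$ vanishes in $\om$ for
$\si\ll0$, and by meromorphic continuation also for large real $z$. This family
has constant order, so it has property \eqref{E} by Section \ref{s4}. Hence
$h=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t3}(3)$]
Suppose that $h\ne0$. Let $s_0$ be the essential infimum of $\al$ on
$\{U_0\ne0\}$, and put $s_1:=s_0+\al_-$. For $\si\ll0$ the Neumann series gives
\begin{equation}\label{neu}
U(z)=U_0-\cL^{-1}(\rho\,\e^{z\al}U_0)+O(\e^{s_1\si}),
\end{equation}
uniformly in $y$. The trace maps from $H^1(\Om)$ to $L^2(\Sigma_s)$, where
$\Sigma_s:=\{\al=s\}$, are bounded uniformly in $s$. For a.e.\ $s$ we can
therefore define $v_s\in\cV$ by
\[
(\cL v_s,f)=\int_{\Sigma_s}\frac{\rho\,U_0\ov f}{|\nb\al|}\,\rd S,\qquad f\in\cV.
\]
By the coarea formula, $s\mapsto v_s$ is integrable with compact support, and
$\cL^{-1}(\rho\,\e^{z\al}U_0)=\int\e^{zs}v_s\,\rd s$.

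Both $U(z)$ and $U_0$ vanish in $\om$. So \eqref{neu} shows that the entire
function $\int_{s<s_1}\e^{z(s-s_1)}v_s|_\om\,\rd s$ is bounded for $\si\ll0$. It is
also bounded on right half-planes, and it tends to zero as $\si\to+\infty$. By
Liouville's theorem it is zero. Thus $v_s=0$ in $\om$ for a.e.\ $s<s_1$.

For such $s$, the set $\om$ meets one of the connected sets $\{\al<s\}$ and
$\{\al>s\}$. In that set $\cL v_s=0$, so $v_s$ vanishes there by unique
continuation. Hence $\psi v_s$ has zero trace on $\Sigma_s$, and
$(\cL v_s,\psi v_s)=0$. Lemma \ref{l-w} gives $v_s=0$, and so $U_0=0$ on
$\Sigma_s$. We conclude that $U_0=0$ a.e.\ in $\{\al<s_1\}$, which contradicts
the definition of $s_0$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{c2}$]
By Lemma \ref{l-w}, $P(\si)$ is invertible for every real $\si$. Its inverse is
analytic in $\si$ and depends continuously on $\al\in L^\infty(\Om)$. Property
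\eqref{E} says that, for each $\om$ in a countable base of $\Om$, the span of
\[
\{(P(\si)^{-1})^*f\mid\si\in\R,\ f\in L^2(\om)\}
\]
is dense in $L^2(\Om)$. The distance from a fixed function to this span is upper
semicontinuous in $\al$. As $L^2(\Om)$ is separable, the orders with property
\eqref{E} form a $G_\delta$ set. By the proof of part (2), this set contains all
simple functions whose distinct values are linearly independent over
$\mathbb Q$. These functions are dense.
\end{proof}

\section{Appendix}\label{s7}

The arguments of this section are standard. We begin with a reflection at the
boundary, in the spirit of \cite{AE}. Let $x'\mapsto\phi(x')$ be a local $C^2$
parametrization of $\pa\Om$, and put $n:=-(a\nu)\circ\phi\in C^1$. With a
mollifier $\chi$ on $\R^{d-1}$, the map
\[
\Psi(x',x_d):=\phi(x')+x_d\int n(x'-x_d\zeta)\chi(\zeta)\,\rd\zeta
\]
is a local $C^{1,1}$ diffeomorphism, and $\pa_d\Psi(x',0)=n(x')$. In these
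coordinates the leading coefficients $\tilde a_{jk}$ of the divergence form are
Lipschitz, and $\tilde a_{jd}=0$ on $\{x_d=0\}$ for $j<d$. We extend these mixed
entries oddly and the other entries evenly, which keeps the matrix Lipschitz. A
weak solution is extended oddly under the Dirichlet condition and evenly under
the natural boundary condition. It then solves an equation of the same type in
a full ball, with comparable bounds on the lower-order coefficients.

\begin{proof}[Proof of Lemma $\ref{l-uc}$]
We use the following Carleman estimate \cite{EV,NRT}. Let $a$ be real,
symmetric, Lipschitz and uniformly elliptic in a ball $B_R$ with center $x_0$.
There is a weight $w$ with $C^{-1}|x-x_0|\le w\le C|x-x_0|$ such that
\[
\int\big(\tau^3w^{-1-2\tau}|v|^2+\tau w^{1-2\tau}|\nb v|^2\big)\rd x
\le C\int w^{2-2\tau}|\dv(a\nb v)|^2\,\rd x
\]
for $\tau\ge C$ and all $v\in H^2$ with compact support in
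$B_R\setminus\{x_0\}$. The constant depends only on $d$, $R$ and the ellipticity
and Lipschitz constants.

Put $g:=(\cL+V)f$, $M:=1+\|V\|_\infty^{2/3}$ and $J:=\|f\|_{H^1(\Om)}+\|g\|$. For
$\tau\ge CM$ the lower-order terms are absorbed, so the estimate holds for
$\cL+V$. Let $B_R\subset\Om$, and let $r$ be so small that
$2\sup_{B_{3r}}w\le\inf_{B_R\setminus B_{R/2}}w$. We apply the estimate to $f$
multiplied by a cutoff equal to $1$ on $B_{R/2}\setminus B_{r/2}$. This gives
\[
\|f\|_{H^1(B_{3r})}\le\e^{C\tau}\big(\|f\|_{H^1(B_r)}+\|g\|\big)+C2^{-\tau}J,
\qquad\tau\ge CM.
\]
Optimizing in $\tau$, we find $\delta\in(0,1)$, independent of $f$ and $V$, with
\[
\|f\|_{H^1(B_{3r})}\le\e^{CM}\big(\|f\|_{H^1(B_r)}+\|g\|\big)^\delta J^{1-\delta}.
\]
We iterate this along finite chains of balls starting in $\om$, where $f=0$.
Such chains reach a neighborhood of any interior point and, after reflection,
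of any boundary point. By compactness of $\ov\Om$, we get
$J\le\e^{CM}\|g\|^{\delta'}J^{1-\delta'}$ for some $\delta'>0$. Hence
$J\le\e^{CM}\|g\|$ with a new constant. The $H^2$ bound follows from elliptic
regularity.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{l-w}$]
The case $b=0$ is clear. In general, constants solve the Neumann problem for
$\cL-c$. By the Fredholm alternative there is a real nonzero $\psi\in H^1(\Om)$
with
\begin{equation}\label{psi}
\int_\Om(a\nb\psi+\psi b)\cdot\nb v\,\rd x=0,\qquad v\in H^1(\Om).
\end{equation}
Test with $v\max\{-1,\min\{1,\psi/\ve\}\}$, where $0\le v\in C^1(\ov\Om)$, and let
$\ve\to0$. This gives $\int(a\nb|\psi|+|\psi|b)\cdot\nb v\le0$. Applying this
inequality to $\|v\|_\infty\pm v$ for real $v\in C^1(\ov\Om)$ shows that $|\psi|$
also solves \eqref{psi}. So we may take $\psi\ge0$. Harnack's inequality
\cite[Theorem 8.20]{GT}, used in the interior and after even reflection, yields
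$C^{-1}\le\psi\le C$.

Let $f\in C^1(\ov\Om)$. The choice $v=\psi|f|^2$ in \eqref{psi} gives
$\|f\nb\psi\|\le C\|f\|_{H^1(\Om)}$. Thus multiplication by $\psi$ is bounded on
$H^1(\Om)$ and on $H_0^1(\Om)$. In the sense of forms,
\[
(\cL f,\psi f)=\int_\Om\psi\big(a\nb f\cdot\nb\ov f+c|f|^2\big)\rd x
+\int_\Om\ov f\,(a\nb\psi+\psi b)\cdot\nb f\,\rd x.
\]
The first integral is at least $C^{-1}\|f\|_{H^1(\Om)}^2$. The second has modulus
at most $C\|f\|_{H^1(\Om)}^2$, and it is purely imaginary by \eqref{psi} with
$v=|f|^2$. The lemma follows by density.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{l-hardy}$]
Extend $f$ to $H^1(\R^d)$ and use a partition of unity. Only the pieces near
$\pa G$ need attention. There $G$ lies below a Lipschitz graph, and above the
graph $\dist(\cdot,G)$ is comparable to the height $t$ over it. For compactly
supported $g\in H^1(\R)$, integration by parts gives
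\[
\int_0^\infty\frac{|g|^2\,\rd t}{(t+\eta)^2}\le\frac{2|g(0)|^2}\eta
+4\int_0^\infty|g'|^2\,\rd t,\qquad
\frac{|g(0)|^2}\eta\le\int_{-\infty}^0\Big(|g'|^2+\frac{|g|^2}{\eta^2}\Big)\rd t.
\]
We apply these inequalities on each vertical line and integrate in the remaining
variables.
\end{proof}

\end{document}
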